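# The unpenalized Krichevsky–Trofimov estimator and BIC are consistent for the stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known consistency theorems for likelihood-based estimation of the number $q$ of communities in a general stochastic block model need a penalty of order $k^3\log n$ and a diverging mean degree. We show that the Krichevsky–Trofimov estimator needs no penalty. Its error probability is at most $n^{-(q+1)/2+o(1)}$, and this exponent is exact for dense models. We also prove that the Bayesian Information Criterion (BIC) is strongly consistent, and that it stays consistent when its penalty is multiplied by any constant greater than $1/2$. All orders $k\le n$ are candidates. For positive connectivity matrices, these results hold from a sufficiently large constant mean degree up to the dense regime.

## 1. Introduction

### 1.1 Setting

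Let $y\in[k]^n$ and let $P\in[0,1]^{k\times k}$ be symmetric. Write $Q_{y,P}$ for the law of the simple graph $A$ on $[n]$ whose edges $\{i,l\}$ are present independently with probabilities $P_{y_iy_l}$. For a probability vector $w$ on $[k]$, put
$$\mathbb P_{w,P}(y,A)=Q_{y,P}(A)\prod_i w_{y_i},\qquad L_k(A)=\sup_{w,P}\sum_y\mathbb P_{w,P}(y,A).$$
Give $w$ the Dirichlet$(\frac12,\dots,\frac12)$ prior. Independently, give each $P_{uv}$, $u\le v$, the prior $\nu=\mathrm{Beta}(\frac12,\frac12)$. Let $\mathrm{KT}_k(y,A)$ be the prior mean of $\mathbb P_{w,P}(y,A)$, and let $\mathrm{KT}_k(A)=\sum_y\mathrm{KT}_k(y,A)$. The estimators are
$$\hat k_{\rm KT}=\arg\max_{k\le n}\{\log \mathrm{KT}_k(A)-\mathrm{pen}(k,n)\},\qquad \hat k_{\rm ML}=\arg\max_{k\le n}\{\log L_k(A)-\mathrm{pen}(k,n)\},$$
with ties broken arbitrarily.

The pair $(Z,A)$ has law $\mathbb P=\mathbb P_{\pi,P^0}$ with $P^0=\rho_nS$, and only $A$ is observed. Here $\pi$ is a fixed positive probability vector on $[q]$, the matrix $S\in[0,1]^{q\times q}$ is fixed and symmetric with distinct rows, and $\rho_n\in(0,\frac12]\cup\{1\}$. This includes the dense and sparse regimes of [1, 2].

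An estimator is *consistent* if $\mathbb P(\hat k\ne q)\to0$. It is *strongly consistent* if $\hat k=q$ eventually almost surely, whatever the joint law of the graphs for different $n$. Summable error probabilities suffice for this.

### 1.2 Previous results

Wang and Bickel [4] proved that $\hat k_{\rm ML}$ is consistent with a penalty of order $k^2n\log n$. Hu, Qin, Yan and Zhao [5] used the profile likelihood with a penalty linear in $n$. The strongest general results are the following. All of them assume $n\rho_n\to\infty$ and use a penalty of order $k^3\log n$.

- Cerqueira and Leonardi [1, Theorem 2] showed that $\hat k_{\rm KT}$ is strongly consistent.
- Cerqueira and Baptistão [3] showed the same for normalized maximum likelihood.
- Cerqueira, Leonardi and Matias [2, Theorem 2.1] showed the same for $\hat k_{\rm ML}$ in December 2026. They also repaired a gap in the underfitting arguments of [1, 4].

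The paper [1] ends with three questions. Is $\hat k_{\rm KT}$ consistent without a penalty? Is the BIC penalty $k(k+1)\log n$ consistent? Is consistency possible when $\rho_n$ has order $1/n$? The question about BIC is raised again in [6].

Related results exist in other settings. Bayesian consistency with an unknown number of blocks is known for restricted model classes [7, 8]. At bounded degree, spectral methods detect the eigenvalues above the Kesten–Stigum threshold [10, 11], and [9] learns the model given a lower bound on the community sizes. The paper [12] compares the evidence for a planted partition with the evidence for one block.

### 1.3 New results

Our density assumption involves a constant $d_0$:

**(A)** For all large $n$, $\;n\rho_n\ge d_0$ if all entries of $S$ are positive, and $n\rho_n\ge d_0\log n$ otherwise.

**Theorem 1 (no penalty is needed).** There are $d_0,C$, depending only on $(\pi,S)$, with the following property. Assume (A). Let $\mathrm{pen}(k,n)$ be nondecreasing in $k$, with $\mathrm{pen}(q,n)-\mathrm{pen}(1,n)=o(n^2\rho_n)$. Put $\gamma_n=\mathrm{pen}(q+1,n)-\mathrm{pen}(q,n)$. Then, for large $n$,
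$$\mathbb P(\hat k_{\rm KT}\ne q)\le e^{-\gamma_n}n^{-(q+1)/2}(\log n)^C+n^{-q-1}.$$

So with zero penalty, $\hat k_{\rm KT}$ is consistent for every $q$ and strongly consistent for $q\ge2$. For $q=1$ it is strongly consistent as soon as $\gamma_n/\log\log n\to\infty$.

Let $\Delta_k=k-1+k(k+1)/2$ be the number of free parameters.

**Theorem 2 (BIC and smaller penalties).** Let $\mathrm{pen}(k,n)=(\frac12\Delta_k+f(k))\log n$, where $f$ is strictly increasing and $\liminf_k f(k)/k^2>0$. Put $\beta=f(q+1)-f(q)$. There are $d_0,C$, depending only on $(\pi,S,f)$, such that under (A), for large $n$,
$$\mathbb P(\hat k_{\rm ML}\ne q)\le n^{-\beta}(\log n)^C.$$

This covers the usual forms of BIC:

| Penalty | $\beta$ | Conclusion |
|---|---|---|
| $k(k+1)\log n$, as in [1] | $(3q+2)/2$ | strongly consistent |
| $\Delta_k\log n$ (Schwarz's penalty for $n^2$ observations) | $(q+2)/2$ | strongly consistent |
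| $\frac12k(k+1)\log n$ | $q/2$ | consistent; strongly if $q\ge3$ |
| $\lambda\Delta_k\log n$ with $\lambda>\frac12$ | $(\lambda-\frac12)(q+2)$ | consistent; strongly if $\lambda>\frac56$ |

For a single growing graph, almost sure convergence holds in all these cases.

**Theorem 3 (one growing graph).** Let $\rho_n=1$, and let the $n$-th graph be the restriction to $[n]$ of one infinite block model. Then, for every $(\pi,S)$, all the estimators in Theorems 1 and 2 equal $q$ eventually almost surely.

**Theorem 4 (the exponent is exact).** Let $\rho_n=1$, $0<S_{11}<1$ and $\mathrm{pen}=0$. Then, for some $c>0$ and all large $n$,
$$\mathbb P(\hat k_{\rm KT}\ne q)\ge c\,n^{-(q+1)/2}(\log n)^{-1/2}.$$

For $q=1$ this lower bound is not summable. On independent dense Erdős–Rényi graphs, the unpenalized estimator therefore errs infinitely often almost surely. So the restriction $q\ge2$ after Theorem 1 is necessary.

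**Proposition 5 (arbitrary $S$).** For every $(\pi,S)$ there are $d_0,c>0$ with the following property. Suppose that $n\rho_n\ge d_0$ and $\mathrm{pen}(q,n)-\mathrm{pen}(k,n)=o(n^2\rho_n)$ for $k<q$. Then both estimators satisfy $\mathbb P(\hat k<q)\le e^{-cn}$ for large $n$.

The proof in [1, Proposition 3] that the cubic penalty prevents overestimation uses no condition on $\rho_n$. Hence the original estimator of [1] is strongly consistent for every $S$ once $n\rho_n\ge d_0$.

**Scope.** Some lower bound $d_0$ is unavoidable. The symmetric two-block model with edge probabilities $a/n$ and $b/n$ is contiguous to an Erdős–Rényi graph when $(a-b)^2<2(a+b)$ [13]. We do not determine the best $d_0$. We also do not reduce the cubic penalty when $S$ has a zero entry and $n\rho_n<d_0\log n$.

### 1.4 Method

The arguments of [1, 2], like those of [14], change measure and then sum the competing likelihood over all graphs. This forces each increment of the penalty to pay for the whole dimension of the true model. We sum only over a set $G$ of typical graphs. We then show that a larger model can give appreciable probability to $G$ only if its parameters lie in a set of very small prior mass.

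The hardest case is low degree, where the labels cannot be recovered exactly. There we fix the parameters of the superfluous blocks. A coupling then shows that the remaining parameters are confined to a small ball, whose centre we never need to find.

Restricting to typical samples follows Csiszár and Shields [15], and estimating the prior mass of overfitted parameters follows Rousseau and Mengersen [16]. We also use the cut norm as in [18], a leave-one-out argument as in [17], and the method of types as in [2].

## 2. Preliminaries

Write $\rho=\rho_n$, $d=n\rho$, $\pi_*=\min_a\pi_a$ and
$$D_k=\frac{k-1}2+\frac{k(k+1)}2.$$
Fix $f$ as in Theorem 2. For statements that do not involve $f$, take $f(k)=k^2$. We choose constants in this order:

1. an integer $R\ge D_q+q+\beta+3$;
2. an integer $J>q$ depending only on $q,f,R$ (Section 5), and $B=R+D_J$;
3. a constant $C_1$ (Section 7);
4. a sufficiently large $d_0\ge\max(C_1,64)$.

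Positive constants $c,C$ may change from line to line. They may depend on $(\pi,S,f)$, but not on $n,\rho,k$ or $d_0$. We write $a\asymp b$ for $cb\le a\le Cb$, and $a\lesssim b$ for $a\le b(\log n)^C$. Throughout, $n$ is large.

### 2.1 Mixtures and maximum likelihood

The *blocks* of $y\in[k]^n$ are the sets $y^{-1}(u)$. Their sizes form the vector $\mathbf n=(n_u)$. Put $n_{uv}=n_un_v$ for $u\ne v$, $n_{uu}=\binom{n_u}2$, and
$$\hat L_k(y,A)=\sup_{w,P}\mathbb P_{w,P}(y,A),\qquad W_k(y)=n^{(k-1)/2}\prod_{u\le v}(n_{uv}+1)^{1/2}.$$

Let $k\le J$. Uniformly in nonnegative integers with $m_1+\dots+m_k=m$, Stirling's formula gives
$$\frac{\prod_u\Gamma(m_u+\frac12)}{\Gamma(m+\frac k2)}\asymp(m+1)^{-(k-1)/2}\prod_{u:\,m_u>0}(m_u/m)^{m_u}.$$
Apply this to the Dirichlet integral and to each Beta integral, as in [1, Proposition 1]. We get
$$\hat L_k(y,A)\asymp W_k(y)\,\mathrm{KT}_k(y,A),\qquad L_k(A)\le\sum_y\hat L_k(y,A)\le Cn^{D_k}\mathrm{KT}_k(A).\tag{1}$$
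Stirling's formula also shows that the prior probability of a size vector $\mathbf n$ is at most
$$Cn^{1-k/2}\prod_u(n_u+1)^{-1/2}.\tag{2}$$

Let $\mathrm{KT}^\circ_j(A)$ and $L_j^\circ(A)$ be the sums of $\mathrm{KT}_j(y,A)$ and $\hat L_j(y,A)$ over those $y\in[j]^n$ with no empty block. Deleting empty blocks and using (1) gives
$$\mathrm{KT}_k\le C\sum_{j\le k}n^{-(k-j)/2}\,\mathrm{KT}_j^\circ,\qquad L_k\le C\sum_{j\le k}L_j^\circ.\tag{3}$$

Let $L_0(A)$ be the true probability of the graph $A$. By (1),
$$L_0\le L_q\le Cn^{D_q}\mathrm{KT}_q.\tag{4}$$
For a nonnegative function $\mu$ on graphs and a set $G$ of graphs, write $\mu(G)=\sum_{A\in G}\mu(A)$. Summing the inequality $L_0\le\mu/t$ over the event below gives
$$\mathbb P\big(A\in G,\ \mu(A)\ge tL_0(A)\big)\le\mu(G)/t.\tag{5}$$

### 2.2 The arcsine metric

Put $h(s,s')=|\arcsin\sqrt s-\arcsin\sqrt{s'}|$ and $\sigma(s)=\sqrt{s(1-s)}$. Under $\nu$, the variable $\arcsin\sqrt s$ is uniform. Hence an $h$-ball of radius $t$ has $\nu$-measure at most $Ct$, and so does an ordinary interval of length $t^2$. The density of $\nu$ is at most $1/\sigma(s)$.

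Taylor's formula for $\sin^2$ gives
$$|s'-s|\le2\sigma(s)h(s,s')+h(s,s')^2.\tag{6}$$
Moreover,
$$\nu\{s':|s'-s|\le\sigma(s)t+t^2\}\le Ct.\tag{7}$$
Indeed, if $t\ge\sigma(s)/4$, this interval has length at most $10t^2$. Otherwise it has length at most $3\sigma(s)t$, and $\sigma(s')^2\ge\sigma(s)^2/2$ on it.

Put $\sigma_{ab}=\sigma(P^0_{ab})$. Since $\rho\le\frac12$ or $\rho=1$, either $\sigma_{ab}=0$ or $c\rho\le\sigma_{ab}^2\le\rho$.

### 2.3 Concentration

Let $p^{y,P}$ be the mean of the adjacency matrix under $Q_{y,P}$. We write $p=p^{y,P}$ and $Q=Q_{y,P}$ when the pair is clear. For $z\in[q]^n$, put $p^z=p^{z,P^0}$.

Suppose a function $F(A)$ changes by at most $b_e\le b$ when the pair $e$ is flipped. The edge-exposure martingale of $F$ has increments at most $b$ and total conditional variance at most $\sum_e b_e^2p_e$. Freedman's inequality [20] gives
$$Q(|F-\mathbb EF|\ge t)\le2\exp\Big(-\frac{t^2}{2\sum_eb_e^2p_e+2bt/3}\Big).\tag{8}$$

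Put $\|M\|_1=\sum_{i,l}|M_{il}|$ and $\|M\|_\square=\max_{U,V\subseteq[n]}|\sum_{i\in U,l\in V}M_{il}|$. Apply (8) with $b_e=2$ and take a union bound over the $4^n$ pairs $(U,V)$. If $\|p\|_1\le4nd$, this gives
$$Q(\|A-p\|_\square\ge t)\le e^{-t^2/(40nd)}\qquad\text{for }8n\sqrt d\le t\le3nd.\tag{9}$$

Call $(U,V)$ *admissible* if $U,V$ are disjoint and nonempty, or if $U=V$ and $|U|\ge2$. Let $M(U,V)$ be the average of $M_{il}$ over $i\in U$, $l\in V$, $i\ne l$. Let $N(U,V)\ge|U||V|/4$ be the number of unordered pairs involved.

The Bernoulli relative entropy satisfies $\mathrm{kl}(s\|s')\ge-2\log\cos h(s,s')\ge h(s,s')^2$, where the first step is Jensen's inequality. Hoeffding's bound [19, Theorem 1] therefore gives
$$Q\big(h(A(U,V),p(U,V))\ge t\big)\le2e^{-N(U,V)t^2}.\tag{10}$$
At most $(n+1)^{2m}$ pairs have $\max(|U|,|V|)=m$. So for every $(y,P)$, with $Q$-probability at least $1-n^{-B-1}$,
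$$h(A(U,V),p(U,V))^2\le\frac{4(B+4)\log n}{\min(|U|,|V|)}\quad\text{for all admissible }(U,V).\tag{11}$$

### 2.4 Separation

Let $H$ be Hamming distance. Call $z\in[q]^n$ *balanced* if each of its $q$ blocks has at least $\pi_*n/2$ vertices. For $x,z\in[q]^n$ and a symmetric matrix $M$, put
$$\ell(x,M)=\sum_{i<l}\Big(S_{x_ix_l}M_{il}-\frac\rho2S_{x_ix_l}^2\Big),\qquad\Lambda(x,z)=\sum_{i<l}(S_{x_ix_l}-S_{z_iz_l})^2.$$

**Lemma 6.** Let $z$ be balanced.

(a) Let $y\in[k]^n$ and $P$ be arbitrary. Let $\phi(u)$ be a most frequent value of $z$ on block $u$ of $y$. Then
$$c\,d\,H(\phi\circ y,z)\le\|p-p^z\|_1\le(kq)^2\|p-p^z\|_\square.$$

(b) There is a constant $c_*>0$ such that, for all $x\in[q]^n$,
$$\ell(z,p^z)-\ell(x,p^z)=\tfrac\rho2\Lambda(x,z)\ge c_*d\min_\psi H(\psi\circ x,z),$$
where $\psi$ ranges over the permutations of $[q]$.

*Proof.* The common refinement of $y$ and $z$ has at most $kq$ cells. On each product of two cells, $p-p^z$ has constant sign. This gives the upper bound in (a). The identity in (b) follows by expanding the square. The lower bounds are trivial for $q=1$, so let $q\ge2$, and let $g$ be the smallest positive difference between two entries of $S$.

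For each $i$ with $z_i\ne\phi(y_i)$, choose $i'$ with $y_{i'}=y_i$ and $z_{i'}=\phi(y_i)$. This can be done using each $i'$ at most $q-1$ times. Choose $b$ with $|S_{z_ib}-S_{z_{i'}b}|\ge g$. For every $l\notin\{i,i'\}$ with $z_l=b$, we have $p_{il}=p_{i'l}$, and hence
$$|p_{il}-p^z_{il}|+|p_{i'l}-p^z_{i'l}|\ge g\rho.$$
Summing over $i$ and $l$ gives $q\|p-p^z\|_1\ge g\rho(\pi_*n/2-2)H(\phi\circ y,z)$. This proves (a).

For (b), note that $\rho\Lambda(x,z)\ge\frac g2\|p^x-p^z\|_1$, and apply (a) with $y=x$. If $\phi$ is a permutation, we are done. Otherwise $H(\phi\circ x,z)\ge\pi_*n/2$, which also suffices. ∎

## 3. Underfitting

Let $G_0$ be the set of graphs $A$ such that $\|A-p^z\|_\square\le8n\sqrt d$ for some balanced $z$. By (9) and a Chernoff bound for the block sizes, $\mathbb P(A\notin G_0)\le e^{-cn}$.

Every $A\in G_0$ has $\|A\|_1\le2nd$. A Chernoff bound for the number of edges gives
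$$Q(G_0)\le e^{-nd/4}\qquad\text{if }\|p\|_1>4nd.\tag{12}$$

Now let $y\in[k]^n$ with $k<q$, and suppose $\|p\|_1\le4nd$. In Lemma 6(a), $\phi\circ y$ misses a label. Hence $\|p-p^z\|_\square\ge cnd$ for every balanced $z$. If $d_0$ is large, it follows that $\|A-p\|_\square\ge cnd/2$ for all $A\in G_0$. By (9), $Q(G_0)\le e^{-c'nd}$.

Averaging over the prior and using (1), we obtain
$$\mathrm{KT}_k(G_0)+L_k(G_0)+L_k^\circ(G_0)\le e^{-cnd}\qquad(k<q).\tag{13}$$

**Proof of Proposition 5.** If an estimator equals $k<q$, then (4) shows that $\mathrm{KT}_k(A)$ or $L_k(A)$, respectively, is at least $e^{-o(nd)}L_0(A)$. Apply (5) and (13). ∎

## 4. Typical graphs

From now on assume (A). We distinguish *high degree*, $d\ge C_1\log n$, from *low degree*, $d_0\le d<C_1\log n$. In the low-degree case, all entries of $S$ are positive.

A pair $(z,A)$ with $z\in[q]^n$ is *typical* if it satisfies the following conditions.

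- **(T1)** For each $a$, the size of block $a$ of $z$ is within $\sqrt n\log n$ of $n\pi_a$.
- **(T2)** $\|A-p^z\|_\square\le8n\sqrt d$.
- **(T3)** Condition (11) holds with $p=p^z$.
- **(T4)** $|(A^2)_{il}-((p^z)^2)_{il}|\le n^{2/3}$ for all $i\ne l$, where the squares are matrix squares.
- **(T5)** A further condition, stated in Section 7 for high degree and in Section 8 for low degree.

If $(z,A)$ is typical, call $z$ a *witness* of $A$. Let $G\subseteq G_0$ be the set of graphs that have a witness.

For $(Z,A)$, conditions (T1)–(T4) fail with probability $O(n^{-B-1})$, by Hoeffding's inequality, (9) and (11). We shall check the same bound for (T5). Thus
$$\mathbb P((Z,A)\text{ is not typical})\le n^{-B}.\tag{14}$$

Call $(y,P)$ *compatible* if $Q_{y,P}(G)>n^{-B}$. For a compatible pair, $G$ meets every event of $Q_{y,P}$-probability $1-O(n^{-B-1})$.

## 5. Large orders

This section uses only (T1)–(T4).

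**Lemma 7.** If $J\ge16(R+1)$, then $\mathrm{KT}_k(G)\le n^{-R}$ for all $J<k\le n$.

*Proof.* For $r\le k-2$, the prior density of $(w_1,\dots,w_r)$ is at most
$$k^{r/2}\Big(1-\sum_{u\le r}w_u\Big)^{(k-r-2)/2}\prod_{u\le r}w_u^{-1/2}.\tag{15}$$

*Case 1: $k\le\sqrt n$.* Put $r=8(R+1)$. Call a block *large* if it has at least $n^{1/4}$ vertices. By (15), the probability that $r$ specified weights are all at most $2n^{-3/4}$ is at most $(3n^{-1/8})^r$. A block of greater weight is large except with probability $\exp(-cn^{1/4})$. So, outside prior probability $Cn^{-R-1}$, at least $r$ of the first $2r$ blocks are large.

Fix such a $y$ and suppose $(y,P)$ is compatible. Choose $A\in G$ that satisfies (11) for $p$, and let $z$ be a witness. A large block $u$ contains a set $U$ of size at least $n^{1/4}/q$ on which $z$ is constant. Applying (11) and (T3) to $(U,U)$ gives
$$\min_ah(P_{uu},P^0_{aa})\lesssim n^{-1/8}.$$
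The prior probability that this holds for $r$ given blocks is $\lesssim n^{-R-1}$. Incompatible pairs contribute at most $n^{-B}$ to $\mathrm{KT}_k(G)$. This proves Case 1.

*Case 2: $\sqrt n<k\le n$.* By (15) with $r=1$ and a Chernoff bound, all blocks have size at most $2n^{3/4}$, outside prior probability $\exp(-cn^{1/4})$. Also, some block has at least two vertices. This is automatic for $k<n$. For $k=n$ it fails with probability $\mathbb E[n!\prod_uw_u]\le n!/n^n$.

Fix a $y$ with these two properties, and draw $P$ from the prior. For $i\ne l$, write
$$(A^2)_{il}=\sum_v\xi_v,\qquad\xi_v=\sum_{m:\,y_m=v}A_{im}A_{lm}\in[0,n_v].$$
The $\xi_v$ with $v\notin\{y_i,y_l\}$ are independent. Their means are $n_v/4$ if $y_i\ne y_l$, and $3n_v/8$ if $y_i=y_l$. The other terms total at most $4n^{3/4}$, and $\sum_v n_v^2\le2n^{7/4}$. By Hoeffding's inequality, outside probability $\exp(-cn^{1/4})$, some pair has $(A^2)_{il}>0.35n$, while at most $2n^{7/4}$ pairs have $(A^2)_{il}>0.3n$.

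No graph in $G$ has this property. For $i\ne l$, the number $((p^z)^2)_{il}$ depends only on $(z_i,z_l)$. So by (T1) and (T4), one pair above $0.35n$ forces $cn^2$ pairs above $0.3n$. ∎

**Lemma 8.** If $J$ is large enough in terms of $q,f,R$, then for all $J<k\le n$,
$$L_k(G)\le n^{(\Delta_k-\Delta_q)/2+f(k)-f(q)-R}.$$

*Proof.* The *type* of $(y,A)$ consists of the sizes $n_u$ and the numbers $o_{uv}$ of edges between or within blocks. The sum of $\hat L_k(y,A)$ over one type is the probability of that type under its own maximum likelihood parameters. It is therefore at most $\prod_{u\le v}b(n_{uv},o_{uv})$, where
$$b(N,o)=\binom No(o/N)^o(1-o/N)^{N-o},\qquad b(0,0)=1.$$
For $0<o<N$, Stirling's formula gives
$$b(N,o)\le\frac{C}{\sqrt N\,\sigma(o/N)}\le C\sqrt N\,h\Big(\frac oN,\frac{o+1}N\Big).$$
Hence the sum of $b(N,o)$ over all $o$ with $o/N$ in an $h$-ball of radius $t$ is at most $2+Ct\sqrt N$.

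Let $A\in G$ have witness $z$. The table of intersection sizes between the blocks of $y$ and those of $z$ has at most $(n+1)^{kq}$ possible values. It determines $\mathbf n$ and the averages of $p^z$ between blocks of $y$. Given the table, (T3) confines each $o_{uv}/n_{uv}$ to an $h$-ball of radius $C\sqrt{\log n/\min(n_u,n_v)}$. Since $n_{uv}\le n\min(n_u,n_v)$, we obtain
$$L_k(G)\le(n+1)^{kq}(Cn\log n)^{k(k+1)/4}.$$

Choose $\varepsilon>0$ with $f(k)\ge2\varepsilon k^2$ for large $k$. For large $n$, uniformly in $k$, the last bound is at most $n^{2kq+\Delta_k/2+\varepsilon k^2}$. The lemma follows. ∎

Fix $J$ so that Lemmas 7 and 8 hold.

## 6. Bounded orders

The following is the main estimate.

**Proposition 9.** We have $\mathrm{KT}_q^\circ(G)\lesssim n^{-D_q}$. Moreover,
$$\mathrm{KT}_j^\circ(G)\lesssim n^{-D_q-(q+1)/2}\quad(q<j\le J),\qquad L_j^\circ(G)\lesssim n^{(\Delta_j-\Delta_q)/2}\quad(q\le j\le J).$$

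Fix $j$ with $q\le j\le J$. The blocks $1,\dots,q$, their sizes, and the entries $P_{ab}$ with $a,b\le q$ are called *main*. All other blocks, sizes and entries are called *extra*. Let $\Phi$ be the set of maps $\phi:[j]\to[q]$ with $\phi(a)=a$ for $a\le q$.

**Lemma 10 (localization).** There are closed sets $\mathcal R_\phi$, $\phi\in\Phi$, of pairs $(\mathbf n,P)$ with positive sizes, such that the following holds. If $(y,P)$ is compatible and $y\in[j]^n$ has no empty block, then, after renaming the blocks, $(\mathbf n,P)$ belongs to some $\mathcal R_\phi$. Within each $\mathcal R_\phi$:

(a) The main sizes are at least $cn$.

(b) Given the extra sizes, each extra entry $P_{uv}$, $u\le v$, is confined to a set of $\nu$-measure
$$\lesssim\begin{cases}n^{-1/2}&\text{if }u\le q,\ v=q+1,\\ n_v^{-1/2}&\text{if }u\le q,\ v>q+1,\\ \min(n_u,n_v)^{-1/2}&\text{if }u>q.\end{cases}$$

(c) Given the extra sizes and extra entries, the vector of main sizes takes $\lesssim n^{(q-1)/2}$ values.

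(d) Given all sizes and the extra entries, each main entry is confined to a set of $\nu$-measure $\lesssim1/n$.

**Proof of Proposition 9 from Lemma 10.** The quantity $\mathrm{KT}^\circ_j(G)$ is the prior integral of $Q_{y,P}(G)$ over pairs with no empty block. By (1), $L_j^\circ(G)$ is at most $C$ times the same integral with weight $W_j(y)$. Incompatible pairs contribute at most $Cn^{D_J-B}=Cn^{-R}$ to either integral. So it suffices to bound the prior mass of each $\mathcal R_\phi$, with and without the weight.

By (2) and (a), a size vector occurring in $\mathcal R_\phi$ has prior probability at most
$$Cn^{1-q}\prod_{v>q}(nn_v)^{-1/2}.$$
Integrate first over the main entries and then over the main sizes. By (d) and (c), the result is
$$\lesssim n^{-D_q}\prod_{v>q}(nn_v)^{-1/2}.$$
For $j=q$ this is the first claim.

For $j>q$, integrate next over the extra entries. By (b), the entries $P_{1,q+1},\dots,P_{q+1,q+1}$ contribute a factor $\lesssim n^{-q/2}n_{q+1}^{-1/2}$, and the others contribute at most $1$. Finally, sum over the extra sizes, using
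$$\sum_{m\le n}(nm)^{-1/2}\le2,\qquad\sum_{m\le n}(nm)^{-1/2}m^{-1/2}\lesssim n^{-1/2}.$$
This proves the second claim.

For the third claim, integrate in the same order with the weight $W_j$. Including its factor $(n_{uv}+1)^{1/2}$, each main entry contributes $\lesssim1$ and each extra entry contributes $\lesssim\sqrt n$. Including the factor $n^{(j-1)/2}$, the sizes contribute $\lesssim n^{(j-q)/2}$. The number of extra entries plus $j-q$ equals $\Delta_j-\Delta_q$. ∎

### First step in the proof of Lemma 10

Let $(y,P)$ be compatible, with no empty block. By (12), $\|p\|_1\le4nd$. By (9), we can choose $A\in G$ with $\|A-p\|_\square\le8n\sqrt d$. In Sections 7 and 8 we also require this $A$ to lie in some further events of $Q$-probability $1-O(n^{-B-1})$.

Let $z$ be a witness of $A$. Take $\phi$ as in Lemma 6(a) and put $x=\phi\circ y$. Since $\|p-p^z\|_\square\le16n\sqrt d$, that lemma gives
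$$H(x,z)\le Cn/\sqrt d,\qquad\|p-p^x\|_1\le\|p-p^z\|_1+2dH(x,z)\le C_2n\sqrt d\tag{16}$$
for a fixed constant $C_2$. If $d_0$ is large, $x$ is balanced.

Rename the blocks so that, for $a\le q$, block $a$ is a largest block that $\phi$ maps to $a$. If $j>q$, also arrange that block $q+1$ is a largest extra block. Then $\phi\in\Phi$, and the pair is *$\phi$-regular*, by which we mean:

- $x=\phi\circ y$ is balanced;
- the main sizes are at least $\pi_*n/(2J)$;
- block $q+1$, if it exists, is a largest extra block;
- $\|p-p^x\|_1\le C_2n\sqrt d$.

Regularity depends only on $(\mathbf n,P)$, and it gives property (a). It also implies that $\|p\|_1\le2nd$ and that, for $a,b\le q$,
$$|P_{ab}-P^0_{ab}|\le C\rho/\sqrt d,\qquad\sum_{v>q}n_v|P_{av}-P^0_{a\phi(v)}|\le C\sqrt d.\tag{17}$$
In particular, if $d_0$ is large,
$$\sigma(P_{ab})^2\ge\sigma_{ab}^2/2\qquad(a,b\le q).\tag{18}$$

## 7. Localization at high degree

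Assume $d\ge C_1\log n$. The constants $c,C$ in this section do not depend on $C_1$.

Let $A^{-i}$ be the graph with vertex $i$ deleted. Let $\Psi_i(A)$ be the partition of $[n]\setminus\{i\}$ induced by a maximizer of $\ell(\cdot,A^{-i})$, with ties broken by a fixed rule. Write $V_1,\dots,V_q$ for the blocks of $z$.

**Condition (T5).** For all $i,a,b$, we have $\Psi_i(A)=\{V_1\setminus\{i\},\dots,V_q\setminus\{i\}\}$ and
$$h\big(A(\{i\},V_b\setminus\{i\}),P^0_{z_ib}\big)\le C_3\sqrt{\frac{\log n}n},\qquad h\big(A(V_a,V_b),P^0_{ab}\big)\le C_3\frac{\sqrt{\log n}}n.$$

To bound its failure probability, condition on $Z=z$ satisfying (T1). By (10), the two inequalities fail with probability at most $n^{-B-1}$ for a suitable constant $C_3$.

For the partitions, apply Lemma 6(b) and (8) on the $n-1$ remaining vertices. Each labelling $x$ satisfies
$$\mathbb P\big(\ell(x,A^{-i})\ge\ell(z,A^{-i})\mid Z=z\big)\le2e^{-\rho\Lambda(x,z)/10}\le2e^{-cdm},$$
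where $m=\min_\psi H(\psi\circ x,z)$. At most $q!(qn)^m$ labellings have a given value of $m$. The sum over $i$ and $m\ge1$ is at most $n^{-B-1}$ if $C_1$ is large. This completes the proof of (14) at high degree.

**Lemma 11.** If $C_1$ is large, then for every $(y,P)$ the following holds with $Q$-probability at least $1-n^{-B-1}$. Every witness $z$ of $A$ is constant on the blocks of $y$ and satisfies, for all $i$ and $b$,
$$\Big|\sum_{l\in V_b}P_{y_iy_l}-|V_b|P^0_{z_ib}\Big|\le C\big(\sigma_{z_ib}\sqrt{n\log n}+\log n\big).\tag{19}$$

*Proof.* Under $Q$, the edges at $i$ are independent of $\Psi_i(A)$. So by (10), with the stated probability,
$$h\big(A(\{i\},V),p(\{i\},V)\big)^2\le(B+3)\frac{\log n}{|V|}\qquad\text{for all }i\text{ and }V\in\Psi_i(A).$$
For any witness $z$, this and (T5) give $h(p(\{i\},V_b\setminus\{i\}),P^0_{z_ib})\le C\sqrt{\log n/n}$. Now (6) gives (19), because the term $l=i$ contributes at most $1$.

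The sum in (19) depends on $i$ only through $y_i$. Suppose that $y_i=y_{i'}$ and $z_i\ne z_{i'}$. Choose $b$ with $S_{z_ib}\ne S_{z_{i'}b}$. Subtracting the two instances of (19) gives $cd\le C(\sqrt{d\log n}+\log n)$. This is false if $C_1$ is large. ∎

**Proof of Lemma 10 at high degree.** In the first step, choose $A$ also in the event of Lemma 11. Require further that
$$h(A(U,V),p(U,V))^2\le(B+1)\log n/N(U,V)$$
for all admissible pairs of unions of blocks of $y$. There are at most $4^J$ such pairs, so (10) permits this choice.

By Lemma 11, $z=\phi\circ y$. We obtain the following constraints, for $a,b\le q$ and $u,v\le j$:
$$\Big|\sum_{\phi(u)=a}n_u-n\pi_a\Big|\le\sqrt n\log n,\tag{20}$$
$$h(P_{uv},P^0_{\phi(u)\phi(v)})\le C\sqrt{\log n/\min(n_u,n_v)},\tag{21}$$
$$\Big|\sum_{\phi(v)=b}n_v(P_{uv}-P^0_{\phi(u)b})\Big|\le C\big(\sigma_{\phi(u)b}\sqrt{n\log n}+\log n\big),\tag{22}$$
$$h(p(V_a,V_b),P^0_{ab})\le C\sqrt{\log n}/n.\tag{23}$$
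They follow from our choice of $A$ together with (T1), (T3), (19) and (T5), respectively. The case $u=v$, $n_u=1$ of (21) is trivial. For fixed $\phi$, all four constraints depend only on $(\mathbf n,P)$. Let $\mathcal R_\phi$ be the set of $\phi$-regular pairs that satisfy them.

Constraint (20) gives (c), since the sizes sum to $n$. Constraint (21) gives the last two cases of (b).

For the first case of (b), take $u=q+1$ and $a=\phi(u)$. Every extra block $v$ has $n_v\le n_u$. By (21) and (6), each term with $v>q$ in (22) is at most $C(\sigma_{ab}\sqrt{n\log n}+\log n)$ in absolute value. The only other term is $v=b$, and $n_b\ge cn$. Hence
$$|P_{q+1,b}-P^0_{ab}|\le C\Big(\sigma_{ab}\sqrt{\frac{\log n}n}+\frac{\log n}n\Big).$$
By (7), this set has $\nu$-measure $\lesssim n^{-1/2}$.

For (d), note that $p(V_a,V_b)$ is a convex combination of extra entries and of $P_{ab}$, in which $P_{ab}$ has weight at least $c$. Fix the sizes and the extra entries. By (23) and (6), $P_{ab}$ lies in an interval of length $\lesssim\sigma_{ab}/n+n^{-2}$. If $\sigma_{ab}=0$, this interval has measure $\lesssim1/n$. Otherwise $\sigma_{ab}\ge cn^{-1/2}$, and (18) bounds the density of $\nu$ at all possible values by $C/\sigma_{ab}$. Again the measure is $\lesssim1/n$. ∎

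## 8. Localization at low degree

Assume $d_0\le d<C_1\log n$ and that all entries of $S$ are positive. By (17), the main entries of a regular pair lie in $[c\rho,2\rho]$.

### 8.1 Locally optimized statistics

For $x\in[q]^n$, consider the following finite family of functions $T(x,A)$:

- the zero function;
- $T_a(x,A)=d\,|x^{-1}(a)|$;
- $T_{ab}(x,A)=\sum_{i<l}\mathbf 1\{\{x_i,x_l\}=\{a,b\}\}A_{il}$.

Put $\tau=\min(1,c_*/2)$ and $\delta=\pi_*/10$. Define
$$\ell_T=\ell+\tau T,\qquad F_T(x,A)=\max\{\ell_T(\tilde x,A):H(\tilde x,x)\le\delta n\}.$$
Each $\ell_T$ has the form
$$\ell_T(x,A)=\sum_{i<l}\big(\alpha_{x_ix_l}A_{il}+\rho\,\zeta_{x_ix_l}\big),\qquad|\alpha_{ab}|\le2,\quad|\zeta_{ab}|\le C.\tag{24}$$
For $T_a$ this follows from $(n-1)|x^{-1}(a)|=\sum_{i<l}(\mathbf 1\{x_i=a\}+\mathbf 1\{x_l=a\})$.

Thus flipping one edge changes $F_T$ by at most $2$. By (8), for fixed $x$ and $\|p\|_1\le4nd$,
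$$Q\big(|F_T(x,A)-\mathbb EF_T(x,A)|>\tfrac12\sqrt n\log^3n\big)\le n^{-B-1}.\tag{25}$$

**Lemma 12.** Let $x$ be balanced. If $H(\tilde x,x)\le2\delta n$ and $\ell_T(\tilde x,A)\ge\ell_T(x,A)$, then
$$d\,H(\tilde x,x)\le C\|A-p^x\|_\square.$$

*Proof.* A nonidentity permutation $\psi$ has $H(\psi\circ\tilde x,x)\ge\pi_*n-2\delta n\ge2\delta n$. So the minimum in Lemma 6(b) equals $H(\tilde x,x)$. Also $|T(\tilde x,p^x)-T(x,p^x)|\le dH(\tilde x,x)$. Hence
$$\ell_T(x,p^x)-\ell_T(\tilde x,p^x)\ge\tfrac12c_*dH(\tilde x,x).$$
By (24), replacing $p^x$ by $A$ changes each term on the left by at most $C\|A-p^x\|_\square$. ∎

For a $\phi$-regular pair, with $x=\phi\circ y$ and $A\sim Q_{y,P}$, put
$$m_T=\mathbb EF_T(x,A),\qquad e_T=\mathbb E[F_T(x,A)-\ell_T(x,A)].$$
By symmetry among the vertices, for fixed $\phi$ these depend only on $(\mathbf n,P)$.

The natural scale of $m_T$ is $nd$. The next lemma shows that the gain $e_T$ from optimization is Lipschitz on the smaller scale $n\sqrt d$.

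**Lemma 13.** Let $(\mathbf n,P)$ and $(\mathbf n',P')$ be $\phi$-regular, with the same extra sizes and extra entries. Put
$$\kappa=\frac1n\sum_{a\le q}|n_a-n_a'|+\frac1\rho\max_{a,b\le q}|P_{ab}-P'_{ab}|.$$
Then $|e_T-e_T'|\le C\kappa n\sqrt d$.

*Proof.* Fix $y$ with sizes $\mathbf n$, put $x=\phi\circ y$, and draw $A\sim Q_{y,P}$. Let $\hat x$ attain $F_T(x,A)$, with ties broken by a fixed rule. Put $M=\{i:\hat x_i\ne x_i\}$.

*The coupling.* From each main block with $n_a>n_a'$, choose $n_a-n_a'$ vertices uniformly at random, independently of $A$. Let $I$ be the set of chosen vertices. Move them by a fixed rule to the main blocks with $n_a<n'_a$, so that the new labelling $y'$ has sizes $\mathbf n'$. Put $x'=\phi\circ y'$. Each vertex lies in $I$ with probability at most $C\kappa$.

Construct a graph $A'$ with edge probabilities $p'=p^{y',P'}$ as follows.

- Resample independently every pair that meets $I$.
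- For any other pair $e$ with $p'_e>p_e$, add the edge, if absent, with probability $(p_e'-p_e)/(1-p_e)$.
- For any other pair $e$ with $p'_e<p_e$, delete the edge, if present, with probability $(p_e-p_e')/p_e$.

All remaining pairs are unchanged. Given $y'$, the graph $A'$ has law $Q_{y',P'}$. The last two operations involve only main entries, which lie in $[c\rho,2\rho]$. So, given $A$ and $I$, a pair $e$ disjoint from $I$ changes with probability at most $C\kappa(\rho+A_e)$.

*Transferring the maximizer.* Let $\hat x'$ equal $x'$ on $I$ and $\hat x$ elsewhere. Then $H(\hat x',x')\le|M|\le\delta n$. Put
$$X=\ell_T(\hat x,A)-\ell_T(x,A),\qquad X'=\ell_T(\hat x',A')-\ell_T(x',A').$$
We have $\mathbb EX=e_T$ and $\mathbb EX'\le e_T'$.

Expand $X-X'$ using (24). A pair disjoint from $M$ contributes zero. A pair that meets $M$ but not $I$ contributes at most $C|A_e-A_e'|$ in absolute value. A pair that meets both contributes at most $C(\rho+A_e+A_e')$.

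If $e$ meets $I$, then $p'_e\le2\rho+r_e$, where $r_e$ is defined as follows. If $e$ joins a vertex of a main block to a vertex of an extra block $v$, then $r_e=\sum_{a\le q}|P_{av}-P^0_{a\phi(v)}|$. Otherwise $r_e=0$. By (17), $\sum_er_e\le Cn\sqrt d$. Therefore
$$\mathbb E\big[\,|X-X'|\ \big|\ A\big]\le C\kappa\Big(n\sqrt d+\sum_{e\cap M\ne\emptyset}(\rho+A_e)\Big).$$

The last sum is at most $2d|M|+\|A-p^x\|_\square$. By Lemma 12, this is at most $C\|A-p^x\|_\square$. By (9) and regularity,
$$\mathbb E\|A-p^x\|_\square\le8n\sqrt d+n^2e^{-n}+\|p-p^x\|_1\le Cn\sqrt d.$$
Thus $e_T-e'_T\le C\kappa n\sqrt d$. Exchanging the two pairs proves the lemma. ∎

### 8.2 The typicality condition

Fix a labelling $z^\circ$ that satisfies (T1). Let $t_T$ be the mean of $F_T(z^\circ,A)$ under $Q_{z^\circ,P^0}$.

**Condition (T5).** All degrees of $A$ are at most $\log^2n$, and $|F_T(z,A)-t_T|\le\sqrt n\log^3n$ for every $T$.

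Let $z$ satisfy (T1). The pairs $(z,P^0)$ and $(z^\circ,P^0)$ are regular with $j=q$, and for them $\kappa\le C\log n/\sqrt n$. Changing one label changes $\ell_T(z,p^z)$ by at most $Cd$. Together with Lemma 13, this gives
$$\big|\mathbb E[F_T(z,A)\mid Z=z]-t_T\big|\le Cd\sqrt n\log n\le C\sqrt n\log^2n.$$
By (25) and a Chernoff bound for the degrees, (T5) fails with probability $O(n^{-B-1})$. This completes the proof of (14) at low degree.

### 8.3 Proof of Lemma 10 at low degree

Let $(y,P)$ be compatible. Every expected degree under $Q$ is at most $2\log^2n$. Otherwise a Chernoff bound would give $Q(G)\le\exp(-\frac14\log^2n)$. Hence
$$P_{uv}\le3\log^2n/\max(n_u,n_v)\qquad\text{for all }u,v.\tag{26}$$

In the first step, choose $A$ so that it also avoids the event in (25) for every $T$ and every labelling of the form $\phi\circ y$. There are at most $q^J$ such labellings.

For the resulting $x$ and witness $z$, (16) gives $\|A-p^x\|_\square\le Cn\sqrt d$. By Lemma 12, a maximizer of $\ell_T(\cdot,A)$ over the Hamming ball of radius $2\delta n$ about $x$ lies within $Cn/\sqrt d$ of $x$. By (16), so does $z$. If $d_0$ is large, the balls of radius $\delta n$ about $x$ and $z$ both contain this maximizer, and both lie in the larger ball. Therefore $F_T(x,A)=F_T(z,A)$, and
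$$|m_T-t_T|\le2\sqrt n\log^3n\qquad\text{for every }T.\tag{27}$$

Let $\mathcal R_\phi$ be the set of $\phi$-regular pairs that satisfy (26) and (27). It is closed because $m_T$ is a polynomial in $P$. Property (b) follows from (26) and $\nu([0,s])\le C\sqrt s$.

For (c) and (d), take two members of $\mathcal R_\phi$ with the same extra sizes and extra entries. Define $\kappa$ as in Lemma 13, and put $\eta=\kappa n\sqrt d+\sqrt n\log^3n$. With the subscript $0$ denoting the zero function, we have
$$\tau\,\mathbb ET(x,A)=(m_T-m_0)-(e_T-e_0).$$
By (27) and Lemma 13, the two values of $\mathbb ET(x,A)$ differ by at most $C\eta$.

Taking $T=T_a$ gives $d|n_a-n_a'|\le C\eta$.

For $T=T_{ab}$, the mean is the sum of $n_{uv}P_{uv}$ over $u\le v$ with $\{\phi(u),\phi(v)\}=\{a,b\}$. By (17), replacing $\mathbf n$ by $\mathbf n'$ changes this sum by at most $Cd\sum_{u\le q}|n_u-n_u'|\le C\eta$. Then replacing $P$ by $P'$ changes it by exactly $n_{ab}'(P_{ab}'-P_{ab})$. Hence $n^2|P_{ab}-P_{ab}'|\le C\eta$.

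Combining these bounds,
$$\kappa\le\frac{C\eta}{nd}\le\frac{C\kappa}{\sqrt d}+\frac{C\log^3n}{\sqrt n}.$$
Choose $d_0$ so that $C/\sqrt{d_0}\le\frac12$. Then $\kappa\lesssim n^{-1/2}$.

Thus each main size lies in an interval of length $\lesssim\sqrt n$, which gives (c). Each main entry lies in an interval of length $\lesssim\rho/\sqrt n$. By (18), the density of $\nu$ at its possible values is at most $C/\sqrt\rho$. These values therefore have measure $\lesssim\sqrt{\rho/n}\lesssim1/n$, which gives (d). ∎

This completes the proofs of Lemma 10 and Proposition 9.

## 9. Proofs of the theorems

By Proposition 5 and (14), underestimation and the event $A\notin G$ have total probability at most $2n^{-B}$. By (4), (5) and Lemmas 7 and 8, both estimators satisfy
$$\mathbb P(A\in G,\ \hat k>J)\le Cn^{1+D_q-R}\le Cn^{-q-\beta-2}.\tag{28}$$
These bounds are summable and smaller than the bounds claimed. For Theorems 1–3, it remains to treat $q<k\le J$.

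**Proof of Theorem 1.** Put $\mu=\sum_{j\le J,\,j\ne q}\mathrm{KT}^\circ_j$. By (13) and Proposition 9,
$$\mu(G)\lesssim n^{-D_q-(q+1)/2}.$$
For $q<k\le J$, (3) gives $\mathrm{KT}_k\le Cn^{-1/2}\mathrm{KT}_q+C\mu$. If $\hat k_{\rm KT}=k$, then $\mathrm{KT}_k(A)\ge e^{\gamma_n}\mathrm{KT}_q(A)$, with $\gamma_n\ge0$. Hence, by (4),
$$\mu(A)\ge ce^{\gamma_n}\mathrm{KT}_q(A)\ge c'e^{\gamma_n}n^{-D_q}L_0(A).$$
Now apply (5). ∎

**Proof of Theorem 2.** Let $q<k\le J$. By (3), (13) and Proposition 9, $L_k(G)\lesssim n^{(\Delta_k-\Delta_q)/2}$. If $\hat k_{\rm ML}=k$, then
$$L_k(A)\ge n^{(\Delta_k-\Delta_q)/2+\beta}L_0(A).\tag{29}$$
Now apply (5). ∎

**Proof of Theorem 3.** Write $A_n$ for the graph on $[n]$ and $G_n$ for the corresponding set $G$. Let $\mu$ be a finite measure on graphs on $[2N]$, and write $\mu(A_n)$ for its marginals. Then
$$\mathbb P\big(A_N\in G_N,\ \mu(A_n)\ge tL_0(A_n)\text{ for some }n\in[N,2N]\big)\le\frac{\mu(A_N\in G_N)}t.\tag{30}$$
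To see this, split the event according to the first such $n$. The pieces are disjoint, and the $n$-th piece is determined by $A_n$. Each piece has probability at most $1/t$ times its $\mu$-measure.

Fix $q<k\le J$. For $\hat k_{\rm KT}$, take $\mu=\mathrm{KT}_k$, whose marginals are again the KT mixtures. By (3), (13) and Proposition 9, $\mathrm{KT}_k(G_N)\lesssim N^{-D_q-1/2}$. By (4) and (30), the probability that $A_N\in G_N$ and $\hat k_{\rm KT}=k$ for some $n\in[N,2N]$ is $\lesssim N^{-1/2}$.

For $\hat k_{\rm ML}$, take
$$\mu(A_{2N})=\sum_{y\in[k]^{2N}}W_k(y)\,\mathrm{KT}_k(y,A_{2N}).$$
The weight $W_k$ increases when vertices are added. So (1) gives $L_k(A_n)\le C\mu(A_n)$ for $N\le n\le2N$.

Under $\mathrm{KT}_k$ the labels are exchangeable. If a block has $m$ vertices in $[2N]$, the probability that at most $m/4$ of them lie in $[N]$ is at most $e^{-m/8}$. This is the Chernoff bound for sampling without replacement [19]. So, outside probability $k\exp(-\frac18\log^2N)$, the block sizes satisfy $n_u(2N)\le4n_u(N)+\log^2N$ for all $u$. The exceptional event contributes $o(1)$ to $\mu$, because $W_k\le CN^{D_k}$.

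Suppose these inequalities hold and $y|_{[N]}$ has $j$ nonempty blocks. Each factor $(n_{uv}+1)^{1/2}$ of $W_k(y)$ that involves a block empty on $[N]$ is $\lesssim\sqrt N$. There are at most $\Delta_k-\Delta_j$ such factors. Every other factor is $\lesssim$ its value for $y|_{[N]}$. Thus $W_k(y)\lesssim N^{(\Delta_k-\Delta_j)/2}W_k(y|_{[N]})$. By (1), (13) and Proposition 9,
$$\mu(A_N\in G_N)\lesssim1+\sum_{j\le k}N^{(\Delta_k-\Delta_j)/2}L_j^\circ(G_N)\lesssim N^{(\Delta_k-\Delta_q)/2}.$$
By (29) and (30), the probability that $A_N\in G_N$ and $\hat k_{\rm ML}=k$ for some $n\in[N,2N]$ is $\lesssim N^{-\beta}$.

Both bounds are summable as $N$ runs through the powers of two. The Borel–Cantelli lemma completes the proof. ∎

**Proof of Theorem 4.** We show that one vertex of unusually high degree can be given a block of its own.

For $A\in G$, let $\mu(A)$ be the sum of $\mathrm{KT}_q(y,A)$ over those $y$ for which some witness of $A$ is not constant on the blocks of $y$. Lemma 11 gives $\mu(G)\le n^{-B}$. By (4), (5) and (14), outside an event of probability at most $Cn^{-R}$, the pair $(Z,A)$ is typical and $\mu(A)\le\frac12\mathrm{KT}_q(A)$. In that case, every $y\in[q]^n$ not counted in $\mu(A)$ equals $Z$ up to a permutation of the labels. Hence
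$$\mathrm{KT}_q(A)\le2\,q!\,\mathrm{KT}_q(Z,A).\tag{31}$$

Condition on $Z=z$ satisfying (T1). Let $V$ be block $1$ of $z$. Put $m=|V|$, $s=S_{11}$ and $\hat s=A(V,V)$. For $i\in V$, put
$$\xi_i=A(\{i\},V\setminus\{i\}),\qquad X_i=\sqrt{m-1}\,(\xi_i-s)/\sigma(s).$$
Let $y^i$ be obtained from $z$ by giving vertex $i$ the new label $q+1$. Then $W_{q+1}(y^i)\asymp n^{(q+1)/2}W_q(z)$.

Compare $\hat L_{q+1}(y^i,A)$ with $\hat L_q(z,A)$. The ratio of the label factors is $(1-1/m)^{m-1}/m\ge1/(en)$. For the edge factors, keep all the edge probabilities fitted under $z$, except that between $i$ and $V\setminus\{i\}$ we use $\xi_i$. By (1),
$$\frac{\mathrm{KT}_{q+1}(y^i,A)}{\mathrm{KT}_q(z,A)}\ge c\,n^{-(q+3)/2}\exp\big((m-1)\,\mathrm{kl}(\xi_i\|\hat s)\big).\tag{32}$$

Let $t=\sqrt{(q+3)\log n+C_4}$, where $C_4$ is a large constant. For a typical pair, (T5) gives $|\hat s-s|\le C\sqrt{\log n}/n$. If also $X_i\ge t$, then monotonicity and Taylor's formula give $(m-1)\,\mathrm{kl}(\xi_i\|\hat s)\ge t^2/2-o(1)$. So, outside the exceptional event, (31) and (32) show that $X_i\ge t$ implies $\mathrm{KT}_{q+1}(A)>\mathrm{KT}_q(A)$.

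For $t\to\infty$ with $t=o(m^{1/6})$, a standardized binomial tail is asymptotic to the normal tail [21, §VII.6]. Thus
$$\theta:=\mathbb P(X_i\ge t\mid Z=z)\asymp t^{-1}e^{-t^2/2}\asymp n^{-(q+3)/2}(\log n)^{-1/2}.$$
For $i\ne l$, the variables $X_i$ and $X_l$ share only the edge $A_{il}$. Removing that edge shifts the thresholds by $O(n^{-1/2})$. Hence $\mathbb P(X_i\ge t,\,X_l\ge t\mid Z=z)\le C\theta^2$. By Bonferroni's inequality,
$$\mathbb P\Big(\max_{i\in V}X_i\ge t\ \Big|\ Z=z\Big)\ge m\theta-Cm^2\theta^2\ge c\,n^{-(q+1)/2}(\log n)^{-1/2}.$$
Averaging over $z$ and subtracting the exceptional probability $Cn^{-R}$ proves the theorem. ∎
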